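\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[left=2.3cm,top=3.3cm,right=2.3cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\M{\mathbb{M}}
\def\PA{{\widehat A}}
\def\cD{\mathscr{D}}
\def\cH{\mathscr{H}}
\def\cM{\mathscr{M}}
\def\cN{\mathscr{N}}
\def\cO{\mathscr{O}}
\def\cP{\mathscr{P}}
\def\cR{\mathscr{R}}
\def\cS{\mathscr{S}}
\def\cV{\mathscr{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

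\begin{document}
\title{Effective bounds for the eventual maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eventual maps, paracanonical systems, \'etale covers, rationally connected fibrations}
\subjclass[2020]{14E05, 14C20, 14K12, 14M22}

\begin{abstract}
Barja, Pardini, and Stoppino showed that continuous linear systems on a variety $X$ of maximal Albanese dimension stabilize on sufficiently large abelian \'etale covers. We prove that the size of the cover can be bounded in terms of $n=\dim X$ alone, provided that the eventual image is of general type. Multiplication by a prime power $d$ suffices for all such varieties and line bundles if and only if $d>n$. In particular, if the Albanese image is not fibred by tori, the general paracanonical map is birational on an \'etale cover of degree at most $(2n+1)^n$. If moreover the Albanese variety is simple, a cyclic cover of any prime degree $p\geq n+2$ suffices, and this is optimal.
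\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 1$ whose Albanese morphism $a_X: X\rightarrow A$ is generically finite onto its image, and put $\PA=\Pic^0(X)$. Let $L$ be a line bundle such that $H^0(X,L\otimes P)\neq 0$ for general $P\in\PA$. These assumptions are kept throughout.

A finite subgroup $G\subset\PA$ defines a connected \'etale cover $\pi: X_G\rightarrow X$ with $\pi_*\cO_{X_G}=\bigoplus_{\tau\in G}\tau$. Let $\varphi_{G,P}$ be the rational map given by $|\pi^*(L\otimes P)|$. For $G=\PA[d]$ the cover is induced by the multiplication by $d$ on $A$, and we write $X^{(d)}$ and $\varphi_{d,P}$. The factorization theorem of Barja, Pardini, and Stoppino \cite[\S 3.2]{BPS1} provides a dominant, generically finite map $$\varphi_L: X\dashrightarrow Z,$$ the \emph{eventual map} of $L$, with the following properties:
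\begin{itemize}
\item[(A)] $a_X$ factors birationally through $\varphi_L$, so that each $G$ also defines a cover $Z_G$ of $Z$;
\item[(B)] if $d$ is sufficiently large and divisible and $P$ is general, $\varphi_{d,P}$ is birationally equivalent to $X^{(d)}\dashrightarrow Z^{(d)}$.
\end{itemize}
For $L=K_X$ one obtains the eventual paracanonical map \cite{BPS2}. Jiang \cite{J} described its structure in dimensions $2$ and $3$, and showed in every dimension that it is birational unless $a_X(X)$ is fibred by tori.

These results concern linear systems on a cover of unspecified degree. The proof of (B) first passes to a cover on which the continuous moving part of $L$ is free, and then waits for a decreasing sequence of degrees to become constant. The covers in the related theorems of Debarre \cite{De} and Di Cerbo--Lombardi \cite{DL} also depend on the variety and the sheaf. On the other hand, for an ample line bundle on an abelian variety, $d=2$ is enough by Lefschetz's theorem. So one may ask whether there is a bound in (B) which does not depend on $X$ and $L$.

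Let us say that $G$ \emph{computes} $\varphi_L$ if $\varphi_{G,P}$ is birationally equivalent to $X_G\dashrightarrow Z_G$ for general $P$. Put $$\lambda_k=\lcm(1,2,\ldots,k).$$

\begin{theo}\label{main}
Let $d$ be a positive integer which does not divide $\lambda_n$.
\begin{itemize}
\item[(1)] For general $P\in\PA$, the map $\varphi_{d,P}$ is generically finite and its image is not uniruled.
\item[(2)] If $Z$ is of general type, then $\PA[d]$ computes $\varphi_L$.
\end{itemize}
Conversely, for every $d\leq n$ there is a pair $(X,L)$ of dimension $n$, with $Z$ of general type, such that $\PA[d]$ does not compute $\varphi_L$.
\end{theo}

Thus a prime power $d$ works for all such pairs in dimension $n$ if and only if $d>n$. For surfaces, the integers which always work are exactly those $\geq 3$. The hypothesis in (2) holds for every $L$ when $a_X(X)$ is not fibred by tori.

The degree of $X^{(d)}\rightarrow X$ still grows with the irregularity. This dependence can also be removed.

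\begin{theo}\label{bounded}
Assume that $Z$ is of general type.
\begin{itemize}
\item[(1)] If $A$ is simple and $\tau\in\PA$ is any torsion point whose order does not divide $\lambda_{n+1}$, then $\langle\tau\rangle$ computes $\varphi_L$.
\item[(2)] In general, given primes $p_1,\ldots,p_n\geq n+2$, not necessarily distinct, there are points $\tau_i\in\PA$ of order $p_i$ such that $\langle\tau_1,\ldots,\tau_n\rangle$ computes $\varphi_L$.
\end{itemize}
\end{theo}

On a variety of general type and maximal Albanese dimension, $|3K_X|$ is birational \cite{JLT}. We obtain a uniform statement for the canonical class itself, in which a bounded cover takes the place of a bounded multiple.

\begin{coro}\label{paracanonical}
Assume that $\chi(X,\omega_X)>0$ and that the eventual paracanonical map is birational; both hold if $a_X(X)$ is not fibred by tori. Then there is an abelian \'etale cover $X'\rightarrow X$ of degree at most $(2n+1)^n$ such that $|K_{X'}\otimes P|$ is birational for general $P\in\PA$. If $A$ is simple, one can take the cyclic cover defined by any point of $\PA$ of prime order $p\geq n+2$.
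\end{coro}

The bound $n+2$ cannot be lowered (Example \ref{theta}). Three points are left open. We do not know whether Theorem \ref{main} (2) holds when $Z$ is not of general type, nor what happens for divisors $d>n$ of $\lambda_n$. Moreover, the method needs $P$ to be general and says nothing about $P=\cO_X$.

The idea is to study the images of all the maps $\varphi_{G,P}$ as one family over $\PA$. The Galois group of $\pi$ and the translations by $G$ generate a Heisenberg group acting on this family. This forces certain Euler characteristics to be divisible, which is incompatible with rationally connected fibres of small dimension. Once the image is known not to be uniruled, a rigidity argument shows that it does not move with $P$.

Several ingredients have precedents. Koll\'ar and Zhuang \cite{KZ} combined the maximal rationally connected fibration with the equality $\chi(\cO)=1$ on its fibres to bound the essential dimension of isogenies. Finite differences of Euler characteristics were used by Duncan and Sharma \cite{DS} to bound Amitsur groups. Proposition \ref{rigidity} is a birational variant of the rigidity theorem of Hwang, Kebekus, and Peternell \cite{HKP} for morphisms onto a fixed non-uniruled variety; for targets of general type see \cite{GP}. The idempotents of Lemma \ref{idempotent} appear, for the paracanonical system, in \cite[\S 5]{BLNP}.

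\section{Notations and Preliminaries}

Varieties are irreducible and defined over $\C$. We put $g=\dim A\geq n$ and often write the group $\PA$ additively. We denote by $\cP$ the Poincar\'e bundle on $A\times\PA$ and also its pull-backs, and by $\cP_z$ its restriction to $\{z\}\times\PA$. The Galois group of $\pi: X_G\rightarrow X$ is the dual group $G^*$, and
$$V_P:=H^0(X_G,\pi^*(L\otimes P))=\bigoplus_{\tau\in G}H^0(X,L\otimes P\otimes\tau)$$
is the decomposition into eigenspaces.

We use the following known results.
\begin{itemize}
\item A smooth projective variety has a maximal rationally connected (MRC) fibration, unique up to birational equivalence. Its general fibres are rationally connected, its base is not uniruled, and every dominant map to a non-uniruled variety factors through it (\cite[IV.5]{Ko}, \cite{GHS}).
\item The canonical class of a smooth projective non-uniruled variety is pseudo-effective \cite{BDPP}.
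\item A klt pair which is projective over a quasi-projective base, with relatively big log canonical divisor, has a relative log canonical model \cite[Theorem 1.2]{BCHM}. The map to this model extracts no divisor and contracts every divisor in the relative stable base locus.
\item A variety of general type has finitely many birational automorphisms \cite{Ma}.
\end{itemize}

Let $Y$ be a smooth projective variety and $T$ an abelian variety. A \emph{family of maps} on $Y$ is a field $\F$ with $\C(T)\subset\F\subset\C(Y\times T)$. A smooth projective model $\cS$ of $\F$ comes with a dominant map $f: Y\times T\dashrightarrow\cS$ and a morphism $\rho:\cS\rightarrow T$. For $t$ in a dense open set $T^\circ$, the fibre $S_t$ of $\rho$ is smooth and connected and $f$ induces a dominant map $f_t: Y\dashrightarrow S_t$. Put $F_t=f_t^*\C(S_t)$, and let $F_\infty\subset\C(Y)$ be the field generated by these $F_t$. We will use the following remark:
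\begin{equation}\label{dense}
\begin{gathered}
\text{if a subfield $\C(Y')\subset\C(Y)$ contains $F_t$ for a Zariski dense set of $t\in T^\circ$,}\\
\text{then $\F\subset\C(Y'\times T)$ and $F_\infty\subset\C(Y')$.}
\end{gathered}
\end{equation}
Indeed, $f$ is then constant on the general fibres of $Y\times T\dashrightarrow Y'\times T$. In particular, $F_\infty$ is generated by the $F_t$ with $t$ in any Zariski dense subset of $T^\circ$.

The main example has $Y=X_G$ and $T=\PA$. Let $\cN=\pi^*L\otimes\cP$ on $X_G\times\PA$, let $\cV$ be its direct image on $\PA$, and let $V$ be the generic fibre of $\cV$. The ratios of elements of $V$ generate over $\C(\PA)$ a family of maps $\F_G$. For general $P$, the field $F_P$ is the function field of the image of $\varphi_{G,P}$.

To identify $F_\infty$ in this example, we must control the fixed divisors which move with $P$. There are an effective divisor $D_0$ on $X$ and an effective divisor $\cD$ on $X\times\PA$, each component of which dominates both factors, such that the fixed part of $|L\otimes P|$ is $D_0+\cD_P$ for general $P$. We call $G$ \emph{admissible} if no divisor $\cD'$ with $0<\cD'\leq\cD$ is invariant under the translations by $G$. A finite group containing an admissible group is admissible.

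\begin{lemm}\label{idempotent}
\begin{itemize}
\item[(1)] The group $\PA[d]$ is admissible for all $d\geq 2$.
\item[(2)] If $A$ is simple, every $G\neq 0$ is admissible.
\item[(3)] For every prime $p$ there is an admissible group of order $p$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $0<\cD'\leq\cD$. There is an endomorphism $e=e(\cD')$ of $\PA$ such that $\cO_X(\cD'_{P_1}-\cD'_{P_2})=e(P_1-P_2)$. It is additive in $\cD'$, and it kills $G$ if $\cD'$ is $G$-invariant. It is not zero, since otherwise the fixed divisor $\cD'_P$ would move in a linear system.

We claim that $e^2=e$. Take $(P_1,P_2)$ general, so that $P=eP_1+(1-e)P_2$ is general too. Adding $\cD'_{P_1}-\cD'_{P_2}$ embeds $|L\otimes P_2|$ in $|L\otimes P|$. Comparing fixed parts, we get
$$\cD_P\leq\cD'_{P_1}+(\cD-\cD')_{P_2}.$$
The two sides are numerically equivalent, hence equal, and so $\cD'_{P_1}\leq\cD_P$. Now replace $(P_1,P_2)$ by $(P_1+(1-e)Q,P_2-eQ)$ with $Q\in\PA$ general. This does not change $P$. As $\cD_P$ has finitely many effective subdivisors, $eP_1+e(1-e)Q$ takes finitely many values. Hence $e(1-e)=0$.

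So $e$ is the identity on the non-zero abelian subvariety $e(\PA)$, which gives (1) and (2). For (3), we may assume that $\cD\neq 0$. Write $\cD=\sum\cD_i$ as a sum of prime divisors and put $e_i=e(\cD_i)$. For $i\neq j$, the endomorphisms $e_i$, $e_j$ and $e_i+e_j$ are idempotent, so $e_ie_j=0$. Choose $\tau_i\in e_i(\PA)$ of order $p$. Then $\tau=\sum\tau_i$ has order $p$ and is not killed by any non-empty partial sum of the $e_i$.
\end{proof}

\begin{lemm}\label{generation}
If $G$ is admissible, the family $\F_G$ satisfies $F_\infty=\C(Z_G)$.
\end{lemm}

\begin{proof}
Choose $d$ as in (B) with $G\subset\PA[d]$. For general $P$ we have $F_P\subset\C(Z^{(d)})\cap\C(X_G)=\C(Z_G)$, so $F_\infty\subset\C(Z_G)$. Moreover, $F_P$ contains a non-zero eigenvector for each character of $G^*$, and these eigenvectors span $\C(Z_G)$ over $\C(Z)$. It remains to show that $\C(Z)\subset F_\infty$. Let $y,y'\in X_G$ be very general points of any two components, possibly equal, of a very general fibre of the map defined by $F_\infty$. Let $x,x'$ be their images in $X$. We have to prove that $\varphi_L(x)=\varphi_L(x')$.

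Consider the locus in $X_G\times\PA$ where $\cV$ does not generate $\cN$. It contains no divisor pulled back from $\PA$, since sections can be divided by a local equation of such a divisor. A divisorial component dominating both factors would lie over the greatest common subdivisor of the $G$-translates of $\cD$, which is zero by admissibility. Hence the evaluation maps
$$\ev_y:\cV\rightarrow L_x\otimes\cP_{a_X(x)},\qquad \ev_{y'}:\cV\rightarrow L_{x'}\otimes\cP_{a_X(x')}$$
are surjective in codimension one on $\PA$. By the choice of $y,y'$, they have the same kernel at the generic point, hence everywhere. So the two target line bundles are isomorphic, compatibly with the evaluations. This means that $a_X(x)=a_X(x')$ and that $\ev_{y'}=c\cdot\ev_y$ for a constant isomorphism $c: L_x\rightarrow L_{x'}$.

In particular, $s(x')=c\cdot s(x)$ for all $s\in H^0(X,L\otimes Q)$, whenever $h^0(X,L\otimes Q)$ takes its generic value. Lift $x$ and $x'$ to points of $X^{(d)}=X\times_AA$ with the same second coordinate. These lifts have the same image under $\varphi_{d,P}$, for a general $P$ fixed in advance. By (B), $\varphi_L(x)=\varphi_L(x')$.
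\end{proof}

\begin{rema}
By Lemma \ref{generation}, an admissible group computes $\varphi_L$ exactly when $F_P$ is independent of the general point $P$. In Section 3 we show that this independence holds if $Z$ is of general type and $\varphi_{G,P}$ is generically finite with non-uniruled image. In Section 4 we find groups $G$ with this last property.
\end{rema}

\section{Families of maps with non-uniruled image}

\begin{prop}\label{rigidity}
Let $\F=\C(\cS)\subset\C(Y\times T)$ be a family of maps such that $\cS$ is not uniruled.
\begin{itemize}
\item[(1)] The algebraic closure of $F_t$ in $\C(Y)$ is a field $\C(R)$ independent of the general point $t$, and $\F\subset\C(R\times T)$ is a finite extension.
\item[(2)] If $f$ is generically finite and $F_\infty$ is the function field of a variety of general type, then $F_t=F_\infty$ for general $t$.
\end{itemize}
\end{prop}

\begin{proof}
We test on the curves $\Gamma=\{y\}\times C$, where $y\in Y$ is general and $C\subset T$ is a general complete intersection curve of high degree. Such a curve avoids any given closed subset of codimension $\geq 2$, so $f$ is defined along $\Gamma$. The curves $f(\Gamma)$ cover a dense subset of $\cS$, so pseudo-effective classes have non-negative degree on them. This applies to $K_\cS$.

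Let $r=\dim S_t$. Pulling back forms and projecting onto a K\"unneth component gives, on the domain of $f$, a morphism
$$f^*\omega_\cS\longrightarrow\Omega_Y^r\boxtimes\omega_T.$$
Its image at a general point $(y,t)$ is the Pl\"ucker line of $\ker(df_t)_y$. On $\Gamma$, this is a non-zero map from a line bundle of degree $\geq 0$ to a trivial vector bundle. Hence
\begin{equation}\label{degreezero}
K_\cS\cdot f(\Gamma)=0,
\end{equation}
the map vanishes nowhere on $\Gamma$, and its image is constant. Two general points of $T$ lie on a curve $C$, so $\ker(df_t)_y$ does not depend on $t$. The algebraic closure of $F_t$ consists of the rational functions whose differential kills $\ker df_t$. Together with (\ref{dense}), this proves (1).

Now assume that $f$ is generically finite, of degree $m$. We have just seen that $f$ is \'etale along $\Gamma$. Fix an invariant vector field $\xi$ on $T$ and view it on $Y\times T$. The formula
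$$\delta(h)=\frac1m\Tr_{\C(Y\times T)/\F}(\xi h),\qquad h\in\F,$$
defines a rational vector field $\delta$ on $\cS$ which lifts $\xi$. Fix a smooth very ample divisor $H$ on $\cS$.

\medskip
{\bf Step 1} {\em Let $N\subset\cS$ be a prime divisor along which $\delta$ has a pole. There are constants $e,c>0$ with the following property. If $U\subset T$ is open and meets $\rho(N)$, and $k,l\geq 0$, every section of $kK_\cS+lH$ on $\rho^{-1}(U)$ vanishes along $N$ to order at least $(k-cl)/e$.}
\medskip

Let $\mu: W\rightarrow Y\times T$ be a smooth projective modification such that $\nu=f\circ\mu$ is a morphism. It is finite over the generic point of $N$. For a prime divisor $E\subset W$ dominating $N$, let $e_E$ be its ramification index and $a_E$ its coefficient in $K_{W/Y\times T}$. By Cramer's rule, $\xi$ has a pole of order at most $a_E$ along $E$. Suppose that $a_E\leq e_E-1$ for all such $E$. Then $\xi h$ lies in the inverse different for every $h\in\cO_{\cS,N}$, so its trace is regular along $N$, contrary to our assumption. Hence some $E$ satisfies $a_E\geq e:=e_E$.

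Choose a divisor $H'$ on $Y\times T$ and an effective divisor $E'\sim\mu^*H'-\nu^*H$. Given a section $s$ as above, pull it back as a twisted pluricanonical form and multiply by the equation of $lE'$. We get a section of $kK_W+l\mu^*H'$ on $\mu^{-1}(Y\times U)$, and such a section vanishes along $kK_{W/Y\times T}$. Therefore
$$e\ord_N(s)+k(e-1)+l\ord_E(E')\geq ka_E\geq ke,$$
which proves Step 1.

\medskip
{\bf Step 2} {\em The lift of $\delta$ to $Y\times T$ is $\xi+v$, where $v$ is a rational vector field on $Y$ which does not depend on $t$.}
\medskip

Let $N$ be as in Step 1. For rational $\epsilon>0$ the divisor $K_\cS+\epsilon H$ is big, so $K_\cS+\epsilon H-\frac{1-c\epsilon}{e}N$ is $\mathbb{Q}$-effective. Thus $K_\cS-\frac1eN$ is pseudo-effective, and (\ref{degreezero}) shows that $f(\Gamma)$ does not meet $N$. So $\delta$ is regular along $f(\Gamma)$. As $f$ is \'etale along $\Gamma$, the lift of $\delta$ is regular along $\Gamma$. Its difference $v$ with $\xi$ is tangent to $Y$. On $\Gamma$ it is a section of the trivial bundle with fibre $T_yY$, hence constant.

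\medskip
{\bf Step 3} {\em Over an open subset of $T$, the field $\delta$ is regular on a relatively projective birational model of $\cS$.}
\medskip

Let $U\subset T$ be affine and open. Choose a rational $\epsilon\in(0,1)$ such that $c\epsilon<1$ for each of the finitely many polar divisors of $\delta$. Let $\cS'\rightarrow U$ be the log canonical model of $(\rho^{-1}(U),\epsilon H)$ over $U$. By Step 1, all polar divisors are contracted. So $\delta$ is regular in codimension one on the normal variety $\cS'$, hence is a derivation of $\cO_{\cS'}$. After shrinking $U$, we may assume that $U\subset T^\circ$ and that $\cS\dashrightarrow\cS'$ induces birational maps $S_t\dashrightarrow S'_t$ of integral fibres. Write $f'_t: Y\dashrightarrow S'_t$ for the composition with $f_t$.

\medskip
{\bf Step 4} {\em Conclusion.}
\medskip

Fix a general point $(y_0,t_0)$. The vector field $\delta$ has a local flow on the complex space $\cS'$ \cite{Ka}. By properness, for $t$ near $t_0$ and $z\in\C$ small, the flow gives isomorphisms $h_z: S'_t\rightarrow S'_{t+z\xi}$. These are algebraic by GAGA. Let $\psi_z$ be the local flow of $v$ near $y_0$. By Step 2,
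$$f'_{t+z\xi}\circ\psi_z=h_z\circ f'_t.$$
So $\psi_z^*F_{t+z\xi}=F_t$ inside the field of meromorphic functions near $y_0$.

The map $\psi_z$ does not depend on $t$. Letting $t$ vary in a small ball and using (\ref{dense}), we see that $\psi_z^*$ is an automorphism of $F_\infty$. There are only finitely many such automorphisms, and $\psi_z$ depends continuously on $z$, so $\psi_z^*$ is the identity on $F_\infty$. Hence $F_{t+z\xi}=F_t$. Apply this to a basis of the invariant vector fields. We find that $F_t$ is constant on a ball, where it equals $F_\infty$ by (\ref{dense}). For general $t$, the fields $F_t\subset F_\infty$ thus both have index $m$ in $\C(Y)$, and (2) follows.
\end{proof}

\section{Effective bounds}

\subsection{The rationally connected fibres}

Let $G\subset\PA$ be finite and let $\cS$ be a smooth projective model of $\F_G$. Let $\cS\dashrightarrow\cR$ be its MRC fibration and put $\M=\C(\cR)$. Since $\PA$ is not uniruled,
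$$\C(\PA)\subset\M\subset\F_G\subset\C(X_G\times\PA).$$
Proposition \ref{rigidity} (1), applied to $\M$, gives a dominant map $X_G\dashrightarrow R_G$ with irreducible general fibre such that $\M\subset\C(R_G\times\PA)$ is finite. Let $\Phi_G$ be a smooth model of a general fibre, and put
$$m_G=\dim\Phi_G,\qquad B_G=\ker\big(\PA\rightarrow\Pic^0(\Phi_G)\big)^0.$$
Since $a_X$ is generically finite, $B_G=\PA$ if and only if $m_G=0$.

\begin{lemm}\label{criterion}
If $m_G=0$, then $\varphi_{G,P}$ is generically finite with non-uniruled image for general $P$. If moreover $G$ is admissible and $Z$ is of general type, then $G$ computes $\varphi_L$.
\end{lemm}

\begin{proof}
If $m_G=0$, then $\dim\cR=n+g$. So $\cS$ is birational to $\cR$ and has dimension $n+g$, which gives the first assertion. The second follows from Lemma \ref{generation} and Proposition \ref{rigidity} (2), because $Z_G$ is of general type.
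\end{proof}

The next proposition is the key point of the paper.

\begin{prop}\label{divisibility}
\begin{itemize}
\item[(1)] We have $\lambda_{m_G+1}\cdot G\subset B_G$.
\item[(2)] If $G$ contains $\PA[p]$ for some prime $p$, then $m_G\leq n-1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma$ be a smooth projective variety over $\M$ with function field $\F_G$, chosen so that $V$ generates a line bundle $\cH$ on $\Sigma$. Then $\Sigma$ is rationally connected of dimension $r\leq m_G$. The bundle $\cH$ is nef and big, since $V$ defines a birational morphism of $\Sigma$ onto its image. Put
$$Q(j)=\chi(\Sigma,\omega_\Sigma\otimes\cH^j),\qquad N_j=H^0(\Sigma,\omega_\Sigma\otimes\cH^j).$$
Then $Q$ is a polynomial of degree $r$. By rational connectedness and Kawamata--Viehweg vanishing,
\begin{equation}\label{hilbert}
Q(0)=(-1)^r,\qquad Q(j)=\dim_\M N_j\quad\text{for } j\geq 1.
\end{equation}

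\medskip
{\bf Step 1} {\em The Heisenberg action.}
\medskip

The group $G^*$ acts on $X_G\times\PA$ and on $\cN$. For $\tau\in G$, let $t_\tau$ be the translation on the factor $\PA$. We have $t_\tau^*\cN\simeq\cN\otimes\pi^*\tau$, so a trivialization of $\pi^*\tau$ gives a lift $\tilde\tau$ of $t_\tau$ to $\cN$. This trivialization is an eigenvector for $G^*$. With the appropriate sign convention for the duality between $G$ and $G^*$, the commutator of $\sigma\in G^*$ and $\tilde\tau$ is therefore the scalar $\sigma(\tau)$.

The operators $\sigma$ and $\tilde\tau$ act semilinearly on $V$. So they preserve $\F_G$, and they preserve $\M$ by the uniqueness of the MRC fibration. The subspace
$$N_j\subset\Omega^r_{\F_G/\M}\otimes_{\F_G}(\F_G\cdot V)^{\otimes j}$$
does not depend on the model $\Sigma$. Hence $\sigma$ and $\tilde\tau$ act on $N_j$, semilinearly over $\M$, with commutator $\sigma(\tau)^j$.

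\medskip
{\bf Step 2} {\em For all $j\geq 1$, we have $jQ(j)\cdot G\subset B_G$.}
\medskip

Put $w=jQ(j)$. On the one-dimensional $\M$-vector space $\det N_j$, the commutator is $\sigma(\tau)^w$. The field $\C(R_G)$ is $G^*$-stable, so we may take $R_G$ smooth and projective with a regular action of $G^*$. Choose a non-zero coherent subsheaf of the constant sheaf $\det N_j\otimes_\M\C(R_G\times\PA)$, add up its finitely many translates, and take the double dual. We get a line bundle $\cM$ on $R_G\times\PA$ on which $G^*$ and the $\tilde\tau$ act with commutator $\sigma(\tau)^w$.

Pull $\cM$ back to $X_G\times\PA$; this is possible because $X_G\dashrightarrow R_G$ is defined in codimension one. The action of $G^*$ descends the result to a line bundle $\cM'$ on $X\times\PA$. The operator $\tilde\tau$ then gives an isomorphism
$$t_\tau^*\cM'\simeq\cM'\otimes\tau^{w},$$
where $\tau^w$ is viewed as a line bundle on the factor $X$. So the homomorphism
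$$u:\PA\rightarrow\PA,\qquad P\mapsto\cM'_P\otimes(\cM'_0)^{-1},$$
satisfies $u(\tau)=w\tau$ for $\tau\in G$. On the other hand, $\pi^*u(P)$ comes from $\Pic^0(R_G)$, so it is trivial on $\Phi_G$. As $u(\PA)$ is connected, it lies in $B_G$. This proves Step 2.

\medskip
{\bf Step 3} {\em Proof of} (1).
\medskip

The $(r+1)$-th finite difference of $Q$ vanishes. Multiplying it by $\lambda_{r+1}$ and using (\ref{hilbert}), we get
$$(-1)^r\lambda_{r+1}=\sum_{j=1}^{r+1}(-1)^{j-1}\binom{r+1}{j}\frac{\lambda_{r+1}}{j}\cdot jQ(j).$$
By Step 2, $\lambda_{r+1}G\subset B_G$, and $\lambda_{r+1}$ divides $\lambda_{m_G+1}$.

\medskip
{\bf Step 4} {\em Proof of} (2).
\medskip

Suppose that $m_G=n$. Then $R_G$ is a point and $\M=\C(\PA)$, so $G^*$ acts linearly on $N_j$. The eigenspaces are indexed by $G$, and $\tilde\tau$ permutes them by the translation by $\pm j\tau$, preserving their dimensions. If $p\nmid j$, then $jG\supset\PA[p]$, and so $p^{2g}$ divides $Q(j)$.

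Put $q(k)=Q(1+pk)$. All the finite differences $\Delta^iq(0)$ are divisible by $p^{2g}$, and Newton's formula gives
$$Q(0)=q(-1/p)=\sum_{i=0}^r\binom{-1/p}{i}\Delta^iq(0).$$
The $p$-adic valuation of $\binom{-1/p}{i}$ is $-i-v_p(i!)$. This is at least $1-2g$, because $i\leq n\leq g$. So $p$ divides $Q(0)=\pm1$, a contradiction.
\end{proof}

\subsection{The multiplication maps}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=\PA[d]$ with $d\nmid\lambda_n$; in particular $d\geq 2$. By Proposition \ref{divisibility} (2), $m_G+1\leq n$. So by Proposition \ref{divisibility} (1), $B_G$ contains $\lambda_nG=\PA[d']$, where $d'=d/\gcd(d,\lambda_n)\geq 2$. An abelian subvariety with $d'^{2g}$ points of $d'$-torsion is all of $\PA$. Hence $m_G=0$. Since $G$ is admissible by Lemma \ref{idempotent}, both assertions follow from Lemma \ref{criterion}. The converse is given by Examples \ref{theta} and \ref{sharp} below.
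\end{proof}

\begin{rema}
The same proof works for any $d\geq 2$ such that $X^{(d)}$ has no dominant map onto a non-uniruled variety of dimension strictly between $0$ and $n$. Indeed, $m_G$ is then $0$ or $n$, and Proposition \ref{divisibility} (2) excludes $n$.
\end{rema}

\subsection{Covers of bounded degree}

\begin{proof}[Proof of Theorem \ref{bounded}]
In (1), let $G=\langle\tau\rangle$. By Proposition \ref{divisibility}, $B_G$ contains $\lambda_{n+1}\tau\neq 0$. As $\PA$ is simple, $B_G=\PA$. We conclude by Lemmas \ref{idempotent} and \ref{criterion}.

For (2), we first compare two groups $G\subset G'$. We have $\F_G\subset\F_{G'}$, and the universal property of the MRC fibration gives $\C(R_G)\subset\C(R_{G'})$. Hence $m_{G'}\leq m_G$. If equality holds, $\Phi_{G'}$ dominates $\Phi_G$, and so $B_{G'}=B_G$. Now let $G'=G+\langle\tau\rangle$, where $\tau$ has prime order $p\geq n+2$. As $p\nmid\lambda_{n+1}$, Proposition \ref{divisibility} gives $\tau\in B_{G'}$. Therefore
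\begin{equation}\label{drop}
\tau\notin B_G\quad\Longrightarrow\quad m_{G'}<m_G.
\end{equation}

By Lemma \ref{idempotent} (3), there is $\tau_1$ of order $p_1$ such that $G_1=\langle\tau_1\rangle$ is admissible. Then $\tau_1\in B_{G_1}$, so $B_{G_1}\neq 0$ and $m_{G_1}\leq n-1$. Suppose that $G_i$ has been constructed. If $m_{G_i}>0$, then $B_{G_i}\neq\PA$, and we choose $\tau_{i+1}\notin B_{G_i}$ of order $p_{i+1}$. Otherwise we choose any $\tau_{i+1}$ of that order. Put $G_{i+1}=G_i+\langle\tau_{i+1}\rangle$. By (\ref{drop}), $m_{G_n}=0$, and Lemma \ref{criterion} applies to $G_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{paracanonical}]
If $a_X(X)$ is not fibred by tori, then $\chi(X,\omega_X)>0$ by \cite[Theorem 3]{EL}, and the eventual paracanonical map is birational by \cite[Corollary 2.5]{J}. In general, $\chi(X,\omega_X)>0$ implies that $X$ is of general type and, by generic vanishing, that $L=K_X$ satisfies our standing assumption. By Bertrand's postulate there is a prime $p$ with $n+2\leq p\leq 2n+1$. Apply Theorem \ref{bounded} (2) with all $p_i=p$. For $A$ simple, apply Theorem \ref{bounded} (1).
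\end{proof}

\subsection{Sharpness of the bounds}

\begin{exam}\label{theta}
Let $X$ be a smooth theta divisor in a simple principally polarized abelian variety of dimension $n+1$, and let $L=K_X$. Then $\varphi_L$ is birational and $\chi(X,\omega_X)=1$. On an \'etale cover of degree $k$, the general paracanonical map takes values in $\mathbb{P}^{k-1}$, so it is not birational for $k\leq n+1$. This shows that the bound $n+2$ is optimal. It also covers the case $d=1$ of the converse in Theorem \ref{main}.
\end{exam}

\begin{exam}\label{sharp}
For $2\leq d\leq n$, there is an $n$-fold $X$ of general type, birational to its Albanese image, and a line bundle $L$ such that $\varphi_{d,P}$ is not birational for general $P$.

We start from a quotient of the kind considered in \cite[\S 4]{KZ}, chosen so that it has a multisection of degree $d$. Let $B$ be an abelian variety of dimension $n$ and let $H=B[d]$. The group $H$ acts faithfully, by translation, on the variety $W$ of effective $0$-cycles on $B$ of degree $d$ and sum $0$. An element $h\in H$ of order $d$ fixes a smooth point of $W$, namely a suitable coset of $\langle h\rangle$. Write its eigenvalues there as $\zeta^{w_i}$, with $\zeta$ a primitive $d$-th root of unity and $w_i>0$. The blow-up with weights $w_i$ has an exceptional divisor which $h$ fixes pointwise. Hence there is a smooth projective equivariant modification $W'\rightarrow W$ on which each such $h$ fixes a divisor pointwise.

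Let $C\subset W'/H$ be a general complete intersection curve of high degree, so that $g(C)\geq 1$. Its preimage $C'\subset W'$ is smooth and irreducible, and every $h$ of order $d$ has a fixed point on $C'$. Put
$$T=(B\times C')/H.$$
This is a smooth variety of dimension $n+1$, finite over $(B/H)\times C$, hence of maximal Albanese dimension. The general fibre $T_c$ of $T\rightarrow C$ is isomorphic to $B$, and $B$ acts on $T$ by translations. The universal cycle descends to a curve $\Delta\subset T$ which meets $T_c$ in $d$ points.

The map $B\times C'\rightarrow\Alb(T)$ has the form $(b,c')\mapsto\alpha(b)+\beta(c')$, with $\alpha$ a homomorphism, and it is $H$-invariant. Evaluating at fixed points gives $\alpha(H)=0$. So $\alpha$ factors through the multiplication by $d$, and
\begin{equation}\label{trivial}
\text{every element of $\Pic^0(T)[d]$ is trivial on $T_c$.}
\end{equation}

Fix an ample line bundle $M$ on $T$. For general $c\in C$ and $P\in\Pic^0(T)$, consider the sections of $(M\otimes P)|_{T_c}$ which vanish on $k$ general translates of $\Delta$. As long as this space is non-zero, each new translate lowers its dimension by at least $1$ and at most $d$. So for a suitable $k\geq 0$ its dimension $\ell$ satisfies $1\leq\ell\leq d$. Let $T'\rightarrow T$ be a log resolution of the ideal of the union of these $k$ translates, write $\cO_{T'}(-E)$ for the inverse image ideal, and put $M'=M(-E)$. Then $h^0(T'_c,M'\otimes P)=\ell$. After twisting $M'$ by a line bundle of large degree on $C$, we also have $H^0(T',M'\otimes P)\neq 0$ for general $P$.

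Let $X\subset T'$ be a general, sufficiently ample divisor and let $L=M'|_X$. Then $X$ and its general fibre $X_c$ over $C$ are connected and of general type, and $\Alb(X)=\Alb(T)$ by the Lefschetz theorem. A general divisor through a general point of $T'$ misses the other points in the same Albanese fibre. So $a_X$ is birational onto its image, and $\varphi_L$ is birational by (A). By Kodaira vanishing, $H^0(X,L\otimes P)\neq 0$ and $h^0(X_c,L\otimes P)=\ell$ for general $c$ and $P$.

By (\ref{trivial}), the preimage of $X_c$ in $X^{(d)}$ is a disjoint union of copies of $X_c$. The map $\varphi_{d,P}$ sends each copy into a linear space of dimension at most $\ell-1\leq n-1$. As $X_c$ is of general type and of dimension $n-1$, it is not mapped birationally. These copies sweep out $X^{(d)}$, so $\varphi_{d,P}$ is not birational. For $d<n$, it is not even generically finite.
\end{exam}

\end{document}
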